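\documentclass[a4paper,leqno,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{proper}[thm]{Property}
\newtheorem{lem}[thm]{Lemma}

\title{Index and maximal stable domains of the catenoids in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how the index of the catenoids with constant mean curvature $H$ in $\HH^{n+1}$ depends on their neck size, for all $n\ge2$ and all $|H|\le1$, without assuming embeddedness. Each spherical harmonic mode changes stability at most once along the family, and we identify the modes which do. We also find all the maximal stable domains of revolution and, for $|H|<1$, the catenoids which are minimizing. Lindel\"of's property holds if and only if $n=2$ and $|H|=1$.
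\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 53C42, 53A10, 58J50.

\noindent\textbf{Key words:} Catenoids. Constant mean curvature. Stability. Index.

\section{Introduction}

Lindel\"of \cite{Lin} found in 1870 the largest domains of revolution of the catenoid of $\R^3$ on which the second variation of area is non-negative. One of them is the half of the catenoid which lies above the neck. B\'erard and Sa Earp \cite{BS1,BS2} named this fact \emph{Lindel\"of's property} and examined it in other spaces. Their main theorem in $\HH^3$ concerns the minimal catenoid with neck size $a$ and height $V(a)$. This catenoid has index $1$ if $V'(a)>0$, is stable otherwise, and never has Lindel\"of's property. They proved that the first case occurs for small $a$ and the second for large $a$, and they observed a single transition numerically.

Here we treat all the catenoids $\cC_{H,a}\subset\HH^{n+1}$, that is, all the complete non-umbilic hypersurfaces of revolution about a geodesic with constant mean curvature $H\in[-1,1]$. Our convention is that $H>0$ when the mean curvature vector at the neck points towards the axis.

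The answer involves a critical mean curvature $H_*=H_*(n)\in(-1,0)$, the unique zero of
\begin{equation}\label{E-w}
w(H)=\int_0^1\frac{H+(1-H)y^n}{\sqrt{1-\big(H+(1-H)y^n\big)^2}}\,dy .
\end{equation}
Let $I_k=\binom{n+k-1}{k}+\binom{n+k-2}{k-1}$ be the dimension of the space of spherical harmonics of degree at most $k$ on $S^{n-1}$. Our main result, Theorem \ref{T-main}, says that as $a$ increases from $0$ to $\infty$ the index of $\cC_{H,a}$ takes the following values, in this order, each on an interval.
\begin{center}
\begin{tabular}{l|l}
$H=1$ and $n=2$ & $1$\\
$0\le H\le1$, all other cases & $1,\ 0$\\
$H_*<H<0$ & $n+1,\ 1,\ 0$\\
$H=H_*$ & $n+1$\\
$-1\le H<H_*$ & $n+1=I_1,\ I_2,\ I_3,\ \dots$
\end{tabular}
\end{center}
The index is at most $1$ exactly when the catenoid is embedded. We also list the maximal stable domains of revolution and show that they are maximal among all domains (Theorem \ref{T-dom}). Lindel\"of's property holds only for the catenoid cousins in $\HH^3$. Finally, for $H_*<H<1$, an equal area rule on the graph of the height separates the minimizing catenoids from the others (Theorem \ref{T-min}).

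The vertical and variation Jacobi fields, and their relation to $V'$, are used as in \cite{BS1}. The new step is to compare the second variations of different catenoids directly, without estimating $V'$. We write them all on a fixed interval, using as variable the ratio of the radius of the neck to the radius of a parallel. For the rotation invariant mode, either the coefficients are monotone in $a$ or an explicit function shows instability. The modes of degree at least $2$ can only change stability in the opposite direction, which we prove by a multiplier argument. No numerical computation enters the proofs.

Several cases were known. For $n=2$ and $H=0$, after the work of Mori \cite{Mo}, do Carmo and Dajczer \cite{CD}, Seo \cite{Seo} and \cite{BS1}, B.~Wang proved that there is a single transition, at $a_c\approx0.49577$ \cite{W1}, and determined the area minimizing catenoids \cite{W2}. For $n=2$ and $0\le H<1$, the height was studied by Gomes \cite{Go}, and foliations by catenoids with large necks are described in \cite[Appendix]{CMT}. The case $n=2$, $|H|=1$ was treated by de Lima and Rossman \cite{LR}, and we claim nothing new about the index there. For $n\ge3$, Seo \cite{Seo} showed that minimal catenoids have index at most $1$, and Z.~Wang \cite{ZW} recently proved that a subfamily of the catenoids with $H=1$ is stable.

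Section \ref{S-pre} fixes the terminology. Section \ref{S-cat} describes the catenoids, their Jacobi fields and their stable domains. The index is computed in Section \ref{S-ind}, and Section \ref{S-min} deals with minimizing catenoids.

\section{Preliminaries}\label{S-pre}

Let $M^n\looparrowright\HH^{n+1}$ have unit normal $N$, second fundamental form $A$ and constant mean curvature $H=\frac1n\operatorname{div}N$. Its Jacobi operator and the associated quadratic form are
\[
J=-\Delta+n-|A|^2,\qquad \cQ(f)=\int_M|\nabla f|^2+(n-|A|^2)f^2 .
\]
A \emph{Jacobi field} is a solution of $Jf=0$. A \emph{domain} is a connected open subset of $M$. It is \emph{stable} if $\cQ\ge0$ on the functions with compact support in it. (This is called weakly stable in \cite{BS1} and strongly stable in \cite{ZW}. There is no volume constraint.) A stable domain is \emph{maximal} if no larger domain is stable. The \emph{index} of $M$ is the supremum of the dimensions of the subspaces of $C_0^\infty(M)$ on which $\cQ$ is negative definite. We use three classical facts.

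\begin{proper}\label{P-jac}
The normal component of a Killing field is a Jacobi field. So is the normal velocity of a family of immersions with the same constant mean curvature.
\end{proper}

\begin{proper}[Jacobi's identity]\label{P-id}
If $g$ is smooth and $h$ is Lipschitz with compact support, then
$\cQ(gh)=\int g^2|\nabla h|^2+h^2gJg$. The same holds for the integrals over a smooth domain on whose boundary $g$ vanishes. In particular, a domain which carries a positive Jacobi field is stable.
\end{proper}

\begin{proper}[Sturm]\label{P-st}
A Sturm--Liouville operator on $\R$ which commutes with $s\mapsto-s$ is non-negative on $C_0^\infty(\R)$ if and only if its non-trivial even solution has no zero.
\end{proper}

\section{Catenoids in $\HH^{n+1}$}\label{S-cat}

\subsection{Basic formulas}

In Fermi coordinates about a geodesic, the metric of $\HH^{n+1}$ is
\[
du^2+\cosh^2u\,dv^2+r^2\,d\omega^2,\qquad r=\sinh u,\quad\omega\in S^{n-1}.
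\]
Consider a curve $(u(s),v(s))$ with $u'=\cos\phi$ and $v'\cosh u=\sin\phi$. The hypersurface it generates has the normal $N=\sin\phi\,\partial_u-(\cos\phi/\cosh u)\,\partial_v$. Its principal curvatures are $\sin\phi\coth u$, with multiplicity $n-1$, and $\phi'+\sin\phi\tanh u$. If its mean curvature is a constant $H$, we get the first integral
\begin{equation}\label{E-flux}
r^{n-1}\cosh u\,\sin\phi=Hr^n+C,
\end{equation}
and $|A|^2=nH^2+n(n-1)C^2r^{-2n}$. The hypersurface is umbilic when $C=0$. Reversing the orientation changes the signs of $H$ and $C$, so we assume $C>0$ and $-1\le H\le1$. Then $\sin\phi>-1$. The function
\[
C(a)=\sinh^{n-1}a\,(\cosh a-H\sinh a)
\]
is increasing, so the condition $\sin\phi\le1$ means that $C=C(a)$ for some $a>0$ and that $u\ge a$. The \emph{catenoid} $\cC_{H,a}$ is generated by the solution with $u(0)=a$, $v(0)=0$, $\phi(0)=\pi/2$. The function $u$ is even and $v$ is odd.

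We introduce the variable $y=\sinh a/r\in(0,1]$, the operator $\delta=y\,\partial_y$, and the parameters
\[
\eps=\frac1{\coth a-H},\qquad p=2H\eps,\qquad q=(1-H^2)\eps^2,\qquad \mu=\frac{\eps^2}{\sinh^2a}=1+p-q .
\]
For fixed $H$, $\eps$ is an increasing function of $a$. We have $Cr^{-n}=y^n/\eps$, and (\ref{E-flux}) becomes
\begin{equation}\label{E-P}
\eps^2(r'/r)^2=P(y):=q+\mu y^2-py^n-y^{2n},\qquad |ds|=\frac{\eps\,|dy|}{y\sqrt P}.
\end{equation}
With $P_0=y^2-y^{2n}$, $B=y^2-y^n$ and $D=1-y^2$, we can write
\begin{equation}\label{E-P2}
P=P_0+pB+qD=(y^n+q)(1-y^n)+\mu B .
\end{equation}
Thus $P>0$ on $(0,1)$ and $P$ has a simple zero at $1$. It follows that $r''(0)>0$ and that $r$ increases to $\infty$ on $[0,\infty)$. As $y\to0$, $P$ tends to $q>0$ if $|H|<1$, and $P/y^2$ has a positive limit if $|H|=1$.

The half $s\ge0$ of the curve is a graph $v=\lambda(a,u)$, where
\begin{equation}\label{E-lam}
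\lambda(a,u)=\int_{\sinh a/\sinh u}^1\frac{\sinh a}{\sinh^2a+y^2}\,\frac{H\eps+y^n}{\sqrt P}\,dy .
\end{equation}
The \emph{height} of $\cC_{H,a}$ is $V(a)=\lim_{u\to\infty}\lambda(a,u)$.

\begin{lem}\label{L-height}
\begin{enumerate}
\item If $H=\pm1$, then $V=\pm\infty$. If $H\ge0$, then $V>0$.
\item $\cC_{H,a}$ is embedded if and only if $V(a)\ge0$.
\item If $|H|<1$, then $\lambda$ is bounded when $a$ is bounded, $V(0+)=\artanh H$, and $V(a)\sinh a\to w(H)$ as $a\to\infty$.
\item The function $w$ is increasing on $(-1,1)$ and has a unique zero $H_*$, which is negative.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion 1 is clear from (\ref{E-lam}). The curve meets itself if and only if $v(s)=0$ for some $s>0$. On $(0,\infty)$ the function $v$ either increases, or increases and then decreases. This gives Assertion 2.

As $a\to0$ we have $\mu\to1$ and $p,q\to0$. The part $y\ge1/2$ of (\ref{E-lam}) is $O(a)$, by (\ref{E-P2}). For $y\le1/2$, $P$ is at least a constant times $\sinh^2a+y^2$, so the second factor in (\ref{E-lam}) is bounded. Hence $\lambda$ is bounded. Putting $y=x\sinh a$, dominated convergence gives
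\[
V(0+)=\int_0^\infty\frac{H\,dx}{(1+x^2)\sqrt{1-H^2+x^2}}=\artanh H .
\]
As $a\to\infty$ we have $\eps\to1/(1-H)$ and $P/\eps^2\to1-(H+(1-H)y^n)^2$. Since $P\ge q(1-y^n)$, dominated convergence completes Assertion 3.

The integrand in (\ref{E-w}) increases with $H$ and is positive for $H=0$. For $H=-1$ it behaves like $-y^{-n/2}/2$ near $0$, so $w(H)\to-\infty$ as $H\to-1$.
\end{proof}

\subsection{Jacobi fields}

On spherical harmonics of degree $k$, the operator $J$ acts as
\[
J_k=-r^{1-n}\partial_s\,r^{n-1}\partial_s+\eps^{-2}\big(nq+\Lambda_k\mu y^2-n(n-1)y^{2n}\big),\qquad\Lambda_k=k(k+n-2).
\]
We say that \emph{mode $k$ is stable} if $J_k\ge0$. In that case all the higher modes are stable too.

The \emph{vertical Jacobi field} is $\zeta=-\langle\partial_v,N\rangle=r'$. It is odd, and positive for $s>0$. By Property \ref{P-id}, each $J_k$ is non-negative on the functions which vanish at $s=0$. Hence $J_k$ has index at most $1$, and its stability can be tested on even functions. The index of $\cC_{H,a}$ is therefore the total dimension of the spherical harmonics whose mode is unstable.

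The \emph{variation Jacobi field} $e$ is the normal velocity of $a\mapsto\cC_{H,a}$. It is even, $e(0)=1$, and $e=-\zeta\,\partial_a\lambda$ for $s>0$. The Wronskian $r^{n-1}(e\zeta'-e'\zeta)$ is a constant $c_0>0$, so the quotient $j=e/\zeta$ satisfies
\begin{equation}\label{E-j}
j'=-\frac{c_0}{r^{n-1}\zeta^2}.
\end{equation}
Thus $j$ decreases on $(0,\infty)$ from $+\infty$ to a limit $j_\infty\ge-\infty$.

\begin{lem}\label{L-01}
\begin{enumerate}
\item Mode $0$ is stable if and only if $j_\infty\ge0$.
\item We have $j_\infty=-\infty$ if and only if $n=2$ and $|H|=1$. If $|H|<1$, then $j_\infty=-V'(a)$.
\item Mode $1$ is stable if and only if $V(a)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion 1 is Property \ref{P-st}. By (\ref{E-P}), the integral of (\ref{E-j}) near $s=\infty$ is a multiple of $\int_0y^nP^{-3/2}dy$. This diverges exactly when $n=2$ and $|H|=1$. For $|H|<1$ it converges locally uniformly in $a$. Hence $\partial_a\lambda\to-j_\infty$ locally uniformly as $u\to\infty$, and Assertion 2 follows.

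In the hyperboloid model the catenoid is $(X_0,X_1\omega,X_2)$, where $X_0=\cosh u\cosh v$, $X_1=r$ and $X_2=\cosh u\sinh v$. Write its normal as $(N_0,N_1\omega,N_2)$. The Killing fields which mix the $i$-th coordinate of $X_1\omega$ with $X_0$ or $X_2$ have normal components $(X_0N_1-X_1N_0)\omega_i$ and $(X_2N_1-X_1N_2)\omega_i$. Since $(X,X',N)$ is an orthonormal frame of $\R^{2,1}$, these equal $\pm X_2'\omega_i$ and $\pm X_0'\omega_i$. So $X_2'$ and $X_0'$ solve $J_1f=0$. The first is even with $X_2'(0)=1$, and the second is odd.

If $X_0'$ vanished at some $s_1>0$, the form of $J_0$ would be negative on its restriction to $[0,s_1]$, which is impossible. As $X_0\to\infty$, we have $X_0'>0$ on $(0,\infty)$. By the Wronskian identity, $X_2'/X_0'$ decreases strictly from $+\infty$. By l'H\^opital's rule its limit is $\lim X_2/X_0=\tanh V$. Thus $X_2'$ has a zero if and only if $V<0$, and Property \ref{P-st} gives Assertion 3.
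\end{proof}

Define $g=\zeta\,(j-j_\infty)$ if $j_\infty$ is finite, and $g=\zeta$ otherwise. By (\ref{E-j}), the function $T(s)=\int_1^sr^{1-n}g^{-2}ds$ tends to $\infty$ in both cases. Put $\chi_i=1$ for $s\le1$ and $\chi_i=\max(1-T/i,0)$ for $s\ge1$. Then $\chi_i$ vanishes for large $s$ and
\begin{equation}\label{E-cut}
\int g^2\,(\chi_i')^2\,r^{n-1}ds=1/i .
\end{equation}

\subsection{Stable domains on $\cC_{H,a}$}

We write $\cD(s_1,s_2)$ for the domain of revolution $\{s_1<s<s_2\}$. Lindel\"of's property is the statement that $\cD(0,\infty)$ is a maximal stable domain.

Suppose that $\cC_{H,a}$ is unstable, so that $j_\infty<0$. Define $\ell\ge0$ by $j(\ell)=-j_\infty$, with $\ell=0$ if $j_\infty=-\infty$. For $\alpha\in(\ell,\infty)$, define $\beta(\alpha)\in(\ell,\infty)$ by $j(\alpha)+j(\beta(\alpha))=0$.

\begin{thm}\label{T-dom}
Let $n\ge2$, $|H|\le1$ and $a>0$.
\begin{enumerate}
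\item If $\cC_{H,a}$ is unstable, the domains $\cD(-\alpha,\beta(\alpha))$ for $\alpha>\ell$, $\cD(-\ell,\infty)$ and $\cD(-\infty,\ell)$ are stable, and maximal among all domains. Every stable domain of revolution is contained in one of them.
\item $\cC_{H,a}$ has Lindel\"of's property if and only if $n=2$ and $|H|=1$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Assertion 1.} On $\cD=\cD(-\alpha,\beta(\alpha))$ let $f=e+j(\alpha)\zeta$ and $f_i=f$. On $\cD=\cD(-\ell,\infty)$ let $f=g$ and $f_i=\chi_ig$. The third domain is symmetric to the second. In each case $f$ is a Jacobi field which is positive in $\cD$ and has simple zeroes on $\partial\cD$. So $\cD$ is stable. Extended by zero, $f_i$ belongs to $H_0^1(\cD)$, and $\cQ(f_i)\to0$ by Property \ref{P-id} and (\ref{E-cut}).

A domain $\Omega\supsetneq\cD$ contains a point of $\partial\cD$. Choose $\varphi\ge0$, positive at this point and supported in a small ball of $\Omega$ around it. Then $\cQ(f_i,\varphi)=-\int_{\partial\cD}|\nabla f|\,\varphi$ is negative and independent of $i$. Hence $\cQ(f_i+\tau\varphi)<0$ if we take $\tau>0$ small and then $i$ large. So $\Omega$ is unstable.

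Let $\cD(-\alpha,s_2)$ be stable. If $\alpha\le\ell$, it lies in $\cD(-\ell,\infty)$. If $\ell<\alpha<\infty$, maximality gives $s_2\le\beta(\alpha)$. If $\alpha=\infty$, it gives $s_2\le\inf\beta=\ell$.

\emph{Assertion 2.} The half catenoid is maximal if and only if $\cC_{H,a}$ is unstable and $\ell=0$, that is, if and only if $j_\infty=-\infty$. Now apply Lemma \ref{L-01}.
\end{proof}

\noindent\textbf{Remark.} In the examples of \cite{BS1}, Lindel\"of's property holds exactly when the height is infinite. This does not persist: for $n\ge3$ and $|H|=1$, every catenoid has infinite height and none has the property.

\section{The index of the catenoids}\label{S-ind}

\subsection{Reduction to a fixed interval}

The even functions in $C_0^\infty(\R)$ correspond to the smooth functions of $y\in(0,1]$ which vanish near $0$. This class does not depend on $H$ or $a$. By (\ref{E-P}), the form of $J_k$ on it is a positive multiple of $Q_k=Q_k^+-Q^-$, where
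\[
Q_k^+(f)=\int_0^1\Big(\sqrt P\,(\delta f)^2+\frac{nq+\Lambda_k\mu y^2}{\sqrt P}f^2\Big)\frac{dy}{y^n},\qquad
Q^-(f)=n(n-1)\int_0^1\frac{y^nf^2}{\sqrt P}\,dy .
\]
Let $\Theta_k=\inf Q_k^+/Q^-$. Mode $k$ is stable if and only if $\Theta_k\ge1$.

By (\ref{E-P2}), these forms make sense for all $q\ge0$ and $\mu\ge0$, with $p=q+\mu-1$. For fixed $f$, $Q_k(f)$ is continuous in $(q,\mu)$, so \emph{stability of a mode is a closed condition}. Moreover, \emph{$\Theta_k$ is continuous on $\{q>0,\ \mu\ge0\}$, and also on $\{q=0,\ \mu>0\}$}. Indeed, by (\ref{E-P2}), a small change of parameters within one of these sets multiplies each coefficient by a function which is uniformly close to $1$.

From (\ref{E-P}) we get $\eps^2\Delta y^m=my^m\big((m-n+1)P+\frac12\delta P\big)$. Jacobi's identity then reads
\begin{equation}\label{E-gs}
Q_k(y^mh)=\int_0^1\Big(\sqrt P\,(\delta h)^2+\frac{U_m}{\sqrt P}\,h^2\Big)y^{2m-n}dy,
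\end{equation}
where $U_m=nq+\Lambda_k\mu y^2-n(n-1)y^{2n}-m\big((m-n+1)P+\frac12\delta P\big)$. We need three cases:
\begin{align*}
U_n&=(\Lambda_k-2n)\mu y^2+\tfrac12n(n+2)\,p\,y^n+2ny^{2n},\\
U_{n-1}&=nq+(\Lambda_k-n+1)\mu y^2+\tfrac12n(n-1)\,p\,y^n,\\
U_{n-2}&=2(n-1)q+\Lambda_k\mu y^2+\tfrac12(n-2)^2\,p\,y^n-2(n-1)y^{2n}.
\end{align*}

\begin{lem}\label{L-test}
If $U_m\ge0$ on $(0,1)$, then $\Theta_k\ge1$. If $m\ge n-1$ and $U_m<0$ on $(0,1)$, then $\Theta_k<1$.
\end{lem}

\begin{proof}
Use (\ref{E-gs}). For the second statement, take a standard cut-off $h$ equal to $0$ on $(0,\eta]$ and to $1$ on $[2\eta,1]$. The gradient term is $O(\eta^{2m-n+1})$, which tends to $0$ with $\eta$.
\end{proof}

In the sequel, a dot denotes the derivative $\eps\,\partial_\eps$ at fixed $H$ and $y$. Thus
\[
\dot p=p,\qquad\dot q=2q,\qquad\dot\mu=p-2q,\qquad\dot P=pB+2qD .
\]

\subsection{The rotation invariant mode}

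\begin{lem}\label{L-rad}
Fix $H\in[-1,1]$. Mode $0$ is unstable for small $a$. If it is stable for some neck size, then $\Theta_0>1$ for every larger neck size.
\end{lem}

\begin{proof}
As $a\to0$, $(q,\mu)$ tends to $(0,1)$, where $U_{n-1}=-(n-1)y^2<0$. The first statement follows from Lemma \ref{L-test}, because instability is an open condition.

For $k=0$ and $0<y<1$ we have
\[
U_n<ny^n\big(-2\mu+\tfrac12(n+2)p+2\big)=\tfrac n2\,y^n\big((n-2)p+4q\big).
\]
So stability implies
\begin{equation}\label{E-key}
(n-2)p+4q>0 .
\end{equation}
The left-hand side has the sign of $(n-2)H+2(1-H^2)\eps$. Hence (\ref{E-key}) remains true when $a$ increases.

Under (\ref{E-key}), the quotient $\dot P/P$ has a positive lower bound on $(0,1)$, locally uniformly in $\eps$. To see this when $|H|<1$, note that $P/D$ is bounded and that
\[
0\le B=(n-2)\,y^2\int_y^1x^{n-3}dx\le(n-2)\int_y^1x\,dx=\tfrac12(n-2)D,
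\]
so that $\dot P\ge\min\big(2q,\,2q+\frac12(n-2)p\big)D$. When $|H|=1$, (\ref{E-key}) forces $H=1$ and $n\ge3$. Then $\dot P=pB$ and $P/B$ is bounded.

On the other hand $2P-\dot P=2P_0+pB\ge0$, since $p\ge-1$ and $B\le P_0$. As $\dot q=2q$, the function $q/\sqrt P$ is non-decreasing in $\eps$. Therefore, when $a$ increases, $Q_0^+(f)$ does not decrease, while $Q^-(f)$ is multiplied by at most a constant smaller than $1$ and independent of $f$.
\end{proof}

\subsection{The modes of degree at least two}

\begin{lem}\label{L-high}
Fix $H\in[-1,0)$ and $k\ge2$. If mode $k$ is unstable for some neck size, it is unstable for every larger neck size.
\end{lem}

\begin{proof}
Put $b=-p$, $t=y^n$ and $c=\frac12n(n+2)$. Then $b>0$, $b+q+\mu=1$, $\Lambda_k\ge2n$, and
\[
U:=U_n=(\Lambda_k-2n)\mu y^2+Z,\qquad Z=2nt^2-cbt .
\]
With $d\nu=y^nP^{-1/2}dy$, Equation (\ref{E-gs}) becomes $Q_k(y^nh)=\int\big(P(\delta h)^2+Uh^2\big)d\nu$. This is the form of the operator $-L+U$ in $L^2(\nu)$, where
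\[
L=P\delta^2+\big((n+1)P+\tfrac12\delta P\big)\delta .
\]

\emph{Step 1: reduction to a pointwise inequality.} Fix $\eta\in(0,1)$. Consider the least eigenvalue of this form on $[\eta,1]$, with the condition $h(\eta)=0$. In the variable $\sqrt{1-y}$ this is a regular Sturm--Liouville problem which depends smoothly on $\eps$. We shall prove that the eigenvalue has a negative derivative wherever it vanishes. Once negative it then stays negative, and the lemma follows because $\eta$ is arbitrary.

Suppose that the eigenvalue vanishes, and let $h$ be a normalized eigenfunction. It is smooth on $[\eta,1]$ and $Lh=Uh$. With $\theta=\dot P/(2P)$, the derivative of the eigenvalue is
\[
\dot Q=\int\big(\theta P(\delta h)^2+(\dot U-\theta U)h^2\big)d\nu .
\]
Let $\gamma\ge\theta$ be a smooth function of $y$. Multiply the identity $\frac12L(h^2)=P(\delta h)^2+Uh^2$ by $\gamma$ and integrate by parts. There are no boundary terms, since $h(\eta)=0$ and $P(1)=0$. We obtain
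\[
\dot Q\le\int Gh^2\,d\nu,\qquad G=\tfrac12L\gamma-(\gamma+\theta)U+\dot U .
\]
It suffices to find $\gamma\ge\theta$ such that $G<0$ on $(0,1)$.

\emph{Step 2: the multiplier.} Let $\sigma=1$ if $n=2$, let $\sigma=1-b/2$ if $n\ge3$, and set
\[
\gamma=\frac q{q+\sigma y^2}\in[0,1).
\]
The function $Y=P_0-\frac b2B$ satisfies $Y\ge\sigma P_0\ge\sigma y^2D$ (recall that $B=0$ if $n=2$). Since $P\le qD+Y$, we get
\[
1-\theta=\frac YP\ge\frac Y{qD+Y}\ge\frac{\sigma y^2}{q+\sigma y^2}=1-\gamma .
\]
Moreover, (\ref{E-P2}) and $1-t\ge B$ give $P\ge(t+\mu)B$, while $\dot P\ge-bB$. Thus
\begin{equation}\label{E-theta}
-\frac b{2(t+\mu)}\le\theta\le\gamma .
\end{equation}
We have
\[
G=G_0-(\Lambda_k-2n)\,y^2\big((\gamma+\theta)\mu+b+2q\big),\qquad G_0=\tfrac12L\gamma-(\gamma+\theta)Z-cbt,
\]
and (\ref{E-theta}) shows that $G\le G_0$. Finally, $\delta\gamma=-2\gamma(1-\gamma)$, which yields
\begin{equation}\label{E-Lg}
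\tfrac12L\gamma=-\gamma(1-\gamma)\big((n-1+4\gamma)P+\tfrac12\delta P\big),\qquad
\tfrac12\delta P=\mu y^2+\tfrac n2bt-nt^2\ge-nt^2 .
\end{equation}

\emph{Step 3: $G_0<0$ where $Z>0$.} By (\ref{E-Lg}) and (\ref{E-theta}), $\frac12L\gamma\le\gamma nt^2$ and $-\theta Z\le bZ/(2t)<nbt$. Since $Z>0$ means $nt^2>cbt/2$,
\[
G_0<-\gamma nt^2-(1-\gamma)cbt+nbt\le(n-c/2)\,bt\le0 .
\]

\emph{Step 4: $G_0<0$ where $Z\le0$.} Here $-(\gamma+\theta)Z\le-2\gamma Z=-4n\gamma t^2+2\gamma cbt$. We insert $P\ge q-t^2$ in (\ref{E-Lg}). As $(1-\gamma)(2n-1+4\gamma)\le2n$, the terms in $t^2$ have a non-positive sum, and
\[
G_0\le-\gamma(1-\gamma)(n-1+4\gamma)\,q+(2\gamma-1)\,cbt .
\]
This is negative if $\gamma\le1/2$. If $\gamma>1/2$, put $z=\sigma y^2/q\in(0,1)$. Then $\gamma=1/(1+z)$, $(1-\gamma)q=\gamma\sigma y^2$ and $2\gamma-1=\gamma^2(1-z^2)$. So it remains to prove that
\begin{equation}\label{E-last}
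\frac{cb}\sigma\,y^{n-2}(1-z^2)<n-1+4\gamma .
\end{equation}

For $n=2$, the left-hand side is less than $4(1-z^2)$, and $4(1-z^2)\le1+4(1-z)\le1+4\gamma$.

For $n\ge3$, put $\tau=q/\sigma$. From $q<1-b$ we get $b/\sigma<2(1-\tau)$, and $y^2=\tau z$. The left-hand side of (\ref{E-last}) is therefore less than
\[
n(n+2)\cdot(1-\tau)\tau^{(n-2)/2}\cdot(1-z^2)z^{(n-2)/2}.
\]
The maximum of $(1-x)x^l$ on $[0,1]$ is $(l+1)^{-1}(1+1/l)^{-l}$, and $(1+1/l)^l$ increases with $l$. Applying this with $l=(n-2)/2\ge1/2$ and with $l=(n-2)/4\ge1/4$, we bound the product by $8\cdot3^{-1/2}\,5^{-1/4}<4$. The right-hand side of (\ref{E-last}) exceeds $n+1\ge4$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{T-main}
Let $n\ge2$ and $H\in[-1,1]$, and let $H_*$ be the zero of {\rm(\ref{E-w})}.
\begin{enumerate}
\item If $0\le H\le1$ and $(n,H)\ne(2,1)$, there is $a_0\in(0,\infty)$ such that $\cC_{H,a}$ has index $1$ for $a<a_0$ and is stable for $a\ge a_0$. If $(n,H)=(2,1)$, the index is always $1$.
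\item If $H_*<H<0$, there are $0<a_1<a_0<\infty$ such that the index is $n+1$ for $a<a_1$, is $1$ for $a_1\le a<a_0$, and is $0$ for $a\ge a_0$.
\item If $H=H_*$, the index is always $n+1$.
\item If $-1\le H<H_*$, there is a sequence $0<a_2<a_3<\cdots$ tending to $\infty$ such that the index is $n+1$ for $a\le a_2$, and is $I_k$ for $a_k<a\le a_{k+1}$.
\item The index is at most $1$ if and only if $\cC_{H,a}$ is embedded. If $H_*<H<1$, then $V'>0$ on $(0,a_0)$ and $V'<0$ on $(a_0,\infty)$. In Assertion 2, $a_1$ is the only zero of $V$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{L-rad} and closedness, there is $a_0\in(0,\infty]$ such that mode $0$ is stable exactly for $a\ge a_0$. We first show that $a_0$ is finite if and only if $H>H_*$ and $(n,H)\ne(2,1)$.

\begin{itemize}
\item If $(n,H)=(2,1)$, then $j_\infty=-\infty$. If $H=-1$, then $V=-\infty$ and mode $1$ is always unstable. In both cases $a_0=\infty$, by Lemma \ref{L-01}.
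\item If $H=1$ and $n\ge3$, then $p\to\infty$ as $a\to\infty$. So $U_{n-2}\ge0$ for large $a$, and $a_0<\infty$ (compare \cite{ZW}).
\item If $|H|<1$ and $H\ne H_*$, then $V$ tends to $0$ at infinity and eventually has the sign of $H-H_*$. For $H>H_*$, $V'$ is negative somewhere, so $a_0<\infty$. For $H<H_*$, $V'$ is positive at arbitrarily large $a$, so $a_0=\infty$.
\item If $H=H_*$ and $a_0<\infty$, then $\Theta_0>1$ at any $a>a_0$. By continuity of $\Theta_0$, the catenoid $\cC_{H',a}$ would be stable for some $H'<H_*$, contradicting the previous case.
\end{itemize}

\emph{Assertion 1.} For $H\ge0$ we have $V>0$, so the modes $k\ge1$ are stable.

\emph{Assertion 5.} The first statement follows from Lemmas \ref{L-height} and \ref{L-01}. Let $H_*<H<1$. By Lemma \ref{L-01}, $V'>0$ on $(0,a_0)$ and $V'\le0$ on $[a_0,\infty)$. If $V'(a)=0$, then $g=e$, and (\ref{E-cut}) gives $Q_0(\chi_i(|s|)\,e)\to0$, while $Q^-$ stays away from $0$ on these functions. Hence $\Theta_0\le1$, and $a\le a_0$ by Lemma \ref{L-rad}. Thus $V$ increases from $\artanh H$ to $V(a_0)$ and then decreases to $0$. If $H<0$, it has a single zero $a_1$, and $a_1<a_0$.

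\emph{Assertion 2.} Mode $1$ is unstable exactly for $a<a_1$. Mode $2$ is stable for $a\ge a_0$, hence for all $a$ by Lemma \ref{L-high}.

\emph{Assertion 3.} For $-1<H\le H_*$, the height increases to $0$. So it is negative, and modes $0$ and $1$ are always unstable. For $H=H_*$, mode $2$ is stable by Assertion 2 and closedness.

\emph{Assertion 4.} We have seen that modes $0$ and $1$ are always unstable. For $k\ge2$, Lemma \ref{L-high} gives $a_k\in[0,\infty]$ such that mode $k$ is unstable exactly for $a>a_k$. For these modes
\[
U_{n-1}\ge y^n\big(nq+n\mu+\tfrac12n(n-1)p\big)=ny^n\big(1+\tfrac12(n+1)p\big),
\]
which is positive for small $a$. So $a_k>0$.

We next show that $a_k<\infty$. As $a\to\infty$, $(q,\mu)$ tends to $(q_H,0)$, where $q_H=(1+H)/(1-H)$. Choose $H'\in(H,H_*)$. All the catenoids $\cC_{H',a}$ are unstable, so $\Theta_0(q_{H'},0)\le1$ by continuity. For $\mu=0$ we have $P=(y^n+q)(1-y^n)$. When $q$ passes from $q_H$ to $q_{H'}$, the function $q/\sqrt P$ increases and $P$ is multiplied by at least $(1+q_{H'})/(1+q_H)>1$. Hence $\Theta_0(q_H,0)<1$. But $Q_k=Q_0$ when $\mu=0$, and instability is an open condition. So mode $k$ is unstable for large $a$.

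Finally, since $y^2\ge y^{2n}$, we have
\[
\Theta_{k+1}\ge\Theta_k+\frac{(\Lambda_{k+1}-\Lambda_k)\mu}{n(n-1)} .
\]
At $a=a_k$ this gives $\Theta_{k+1}>1$, so $a_{k+1}>a_k$ by continuity. At any fixed $a$ it gives $\Theta_k\to\infty$, so $a_k\to\infty$.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item If $H\le-2/n$, then (\ref{E-key}) fails for all $a$, because $\eps<1/(1-H)$. Hence $-2/n\le H_*<0$. For minimal catenoids, Lemma \ref{L-test} with $m=n-1$ gives $\sinh^2a_0\le(n-1)/n$.
\item For $n=2$ we have $P=(y^2+q)(1-y^2)$, and $Q_0$ depends only on $q$. This reflects Lawson's correspondence. If $a_c\approx0.49577$ is the threshold of \cite{BS1,W1} for $H=0$, stability means $q\ge\tanh^2a_c$. Therefore
\[
H_*(2)=-\frac1{\cosh2a_c}\approx-0.652,\qquad \coth a_0=H+\sqrt{1-H^2}\,\coth a_c\quad(H_*<H<1).
\]
\end{enumerate}

\section{Minimizing catenoids}\label{S-min}

In this section $H_*<H<1$. The catenoid $\cC_{H,a}$ is asymptotic to the two spheres at infinity which bound the hyperplanes $v=\pm V(a)$. Theorem \ref{T-main} and Lemma \ref{L-height} give the following count.

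\begin{prop}
Consider two spheres at infinity which bound hyperplanes at distance $2d>0$. The number of embedded catenoids $\cC_{H,a}$ asymptotic to them is
\begin{enumerate}
\item zero, if $d>V(a_0)$;
\item one, which is stable, if $d=V(a_0)$ or $d\le\artanh H$;
\item two, one stable and one of index $1$, in all other cases.
\end{enumerate}
\end{prop}

The exterior derivative of the $n$-form $r^n\,dv\wedge d\omega$ is $n$ times the volume form. So, for a fixed boundary,
\[
\cE(\Sigma)=\operatorname{Area}(\Sigma)-H\int_\Sigma r^n\,dv\wedge d\omega
\]
is the usual functional $\operatorname{Area}-nH\operatorname{Vol}$, up to a constant. Orient $\cC_{H,a}$ by $ds\wedge d\omega$. We call it \emph{minimizing} if each piece $\cC_{H,a}\cap\{u\le R\}$ minimizes $\cE$ among the compact oriented immersed hypersurfaces with the same boundary, of any topology and possibly disconnected.

\begin{thm}\label{T-min}
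Let $n\ge2$ and $H_*<H<1$. The equation
\[
\int_0^aV(x)\,C'(x)\,dx=V(a)\,C(a)
\]
has a unique positive solution $a_L$, and $a_L>a_0$. The catenoid $\cC_{H,a}$ is minimizing if and only if $a\ge a_L$.
\end{thm}

\begin{proof}
For $\rho\ge0$ let
\[
F_a(\rho)=\int_\rho^a\big(V(x)-V(a)\big)C'(x)\,dx .
\]
The function $a\mapsto F_a(0)$ tends to $0$ with $a$ and has derivative $-C(a)V'(a)$. So it decreases up to $a_0$ and increases afterwards. By Lemma \ref{L-height} it is equivalent at infinity to $C(a)V(a)/(n-1)$, which tends to $+\infty$. This proves the first statement, and shows that $F_a(0)\ge0$ exactly for $a\ge a_L$.

If $a\ge a_L$, then $F_a(\rho)\ge0$ for all $\rho$. Indeed, $F_a(a)=0$ and $F_a'(\rho)$ has the sign of $V(a)-V(\rho)$. Hence $F_a$ increases on $[a,\infty)$, and its minimum on $[0,a]$ is attained at an endpoint.

For an oriented curve $\Gamma$ in the half-plane $\{u>0\}$, put $E(\Gamma)=\int_\Gamma r^{n-1}ds-Hr^ndv$. The integrand is non-negative. For $u\ge\rho\ge0$ let
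\[
\Psi(\rho,u)=\Big(r^{2n-2}-\frac{(Hr^n+C(\rho))^2}{\cosh^2u}\Big)^{1/2}.
\]
In the region $u\ge\rho$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E-cal}
r^{n-1}ds-Hr^ndv\ \ge\ C(\rho)\,dv+\Psi(\rho,u)\,|du|,
\end{equation}
with equality along the solutions of (\ref{E-flux}) with $C=C(\rho)$. For $R>\max(a,\rho)$ define
\[
\Phi_R(\rho)=2C(\rho)\lambda(a,R)+2\int_\rho^R\Psi(\rho,u)\,du .
\]
Since $\Psi(\rho,\rho)=0$ and $\partial_\rho\Psi=-C'(\rho)\,\partial_u\lambda(\rho,u)$, we have $\Phi_R'(\rho)=2C'(\rho)\big(\lambda(a,R)-\lambda(\rho,R)\big)$. By Lemma \ref{L-height} and dominated convergence,
\begin{equation}\label{E-lim}
\lim_{R\to\infty}\big(\Phi_R(\rho)-\Phi_R(a)\big)=2F_a(\rho).
\end{equation}

By the equality case of (\ref{E-cal}), the value of $\cE$ on $\cC_{H,a}\cap\{u\le R\}$ is $|S^{n-1}|\,\Phi_R(a)$. Its value on the pair of umbilic caps ($C=0$) with the same boundary is $|S^{n-1}|\,\Phi_R(0)$. If $a<a_L$, (\ref{E-lim}) shows that the caps do better for large $R$.

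Now let $a\ge a_L$. Let $\Gamma_0$ be the curve which generates $\cC_{H,a}\cap\{u\le R_0\}$, and let $\Sigma$ be a competitor for this piece. For almost every $\omega$, the slice $\Gamma_\omega$ of $\Sigma$ by the open half-plane of direction $\omega$ is an oriented curve with the same two boundary points as $\Gamma_0$. The projection to $S^{n-1}$ has Jacobian at most $r^{1-n}$, so the coarea formula gives $\cE(\Sigma)\ge\int E(\Gamma_\omega)\,d\omega$.

Either $\Gamma_\omega$ contains an arc joining the two boundary points, and we let $\rho$ be the minimum of $u$ on this arc. Or it contains two arcs which run from these points to the axis, and we let $\rho=0$. Discard the other components, add the two arcs of the generating curve with $R_0\le u\le R$, and apply (\ref{E-cal}). This gives
\[
E(\Gamma_\omega)-E(\Gamma_0)\ge\Phi_R(\rho)-\Phi_R(a)\qquad\text{for all }R>R_0 .
\]
By (\ref{E-lim}), $E(\Gamma_\omega)-E(\Gamma_0)\ge2F_a(\rho)\ge0$. Integrating over $\omega$ finishes the proof.
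\end{proof}

\end{document}
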